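\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{REMARK}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\I}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\baselineskip=17 pt
\parskip 6 pt

\title{On the Inverse Spectral Problem for Semi-Infinite
Discrete Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{5.75in}
\centerline{{\bf Abstract}} \bigskip
The inverse theory of Jacobi matrices does not tell which spectral data
belong to discrete Schr\"odinger operators, whose off-diagonal entries
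all equal one. We answer this question in an energy window of length
less than $2$ at the bottom of the spectrum. Every measure of small mass
on such a window is the restriction of the spectral measure of a discrete
Schr\"odinger operator with bounded potential. The spectral shift
function for two boundary conditions can be prescribed there as well, so
any two spectra of a Jacobi matrix that lie in the window are realized,
with their spectral types. The constant $2$ is optimal: on any longer
window, generic measures and generic spectral shift functions are not
attained.
\end{minipage}
\end{center}
\newpage

\section{Introduction}
\label{sec:intro}

Given a real sequence $q=\{q_n\}_{n=1}^\infty$, the potential, let
$H=H(q)$ act in $l_2(\N)$ by
\begin{equation}
\label{eq:H}
(Hu)_n:=u_{n-1}+q_nu_n+u_{n+1}\,,\qquad n\in\N\,,\quad u_0:=0\,.
\end{equation}
In the canonical basis $\{e_n\}_{n=1}^\infty$ its matrix is
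\begin{equation}
\label{eq:matrix}
\begin{pmatrix}
q_1&1&0&\cdots\\
1&q_2&1&\\
0&1&q_3&\ddots\\
\vdots&&\ddots&\ddots
\end{pmatrix}.
\end{equation}
Being a bounded perturbation of a diagonal operator, $H$ is self-adjoint,
and the finitely supported sequences form a core. The vector $e_1$ is
cyclic, and its spectral measure $\rho$ is called the spectral measure of
$H$. A change of the boundary condition at the origin gives the operators
\[
H_h:=H-h\langle\cdot,e_1\rangle e_1\,,\qquad h\in\R\,.
\]

If arbitrary numbers $b_n>0$ are allowed in place of the ones in
(\ref{eq:matrix}), one has a Jacobi operator $J$. For this class the
inverse problem is well understood. Every probability measure with
compact, infinite support is the spectral measure of exactly one $J$
\cite{Teschl}. Silva and Weder \cite{SW} characterized the pairs of
discrete sets that are the spectra of $J_{h_1}$ and $J_{h_2}$, and showed
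how to recover $J$ from them. These results parallel those of Borg,
Marchenko, Gel'fand, Levitan and Gasymov for $-d^2/dx^2+q(x)$ on the
half-line \cite{Borg,Mar,GL,LG}. The Gel'fand--Levitan theory shows, in
particular, that the spectral measure of the differential operator can be
prescribed at will on any bounded interval.

The direct discrete counterpart of the differential operator is $H$. The
uniqueness theorems for Jacobi operators apply to it, but the existence
theorems do not, since the reconstruction returns numbers $b_n$ that have
no reason to equal one. The conditions $b_n=1$ are infinitely many
nonlinear equations for $\rho$: all the Hankel determinants of its moments
must equal one. They are a real restriction. For example, if $\rho$ is
supported in $[-2,2]$, then it has no singular part \cite{DK}. See
\cite{Hur,VB} for other senses in which the data of $H$ are exceptional
among those of Jacobi operators.

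We determine how much freedom these equations leave at low energies.
Adding a constant to $q$ translates the spectrum, so we take the energy
window to be $[0,L]$. Our results are the following.
\begin{enumerate}[\ a)]
\item Let $L<2$. For every positive measure $\sigma$ on $[0,L]$ of mass
less than $(2-L)^2/10$ there is a bounded potential such that
$\rho=\sigma$ on $(-\infty,L]$ (Theorem \ref{thm:measure}).
\item Let $L<2$. Every measurable function from $[0,L]$ to $[0,1]$ is the
restriction of the spectral shift function of a pair
$H_{h_1},H_{h_2}\ge0$ with bounded potential (Theorem \ref{thm:shift}).
Consequently, if the spectra of $J_{h_1}$ and $J_{h_2}$ lie in $[0,L]$,
then these operators are unitarily equivalent to the low energy parts of
one discrete Schr\"odinger operator with two boundary conditions
(Corollary \ref{cor:two}).
\item Let $L>2$. Then a) fails, however small the mass is taken, and so
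does the first statement of b). In fact, both fail for generic continuous
data (Theorem \ref{thm:sharp}).
\end{enumerate}
Thus every kind of simple spectrum occurs for discrete Schr\"odinger
operators, with no hypothesis of discreteness or regularity. The critical
length is half the length of the spectrum of $H(0)$.

The reason for this value is a count of parameters. Each eigenvalue
carries two data, its position and its weight, while each site offers one
parameter. So one can hope to control half of the states. An elementary
inequality (Lemma \ref{lem:gap}) shows that the lowest window of length
less than $2$ cannot hold more than half of them. This gives the
compactness needed for a degree argument, in which $H$ is deformed to a
general Jacobi matrix of half the size. On a longer window, absolutely
continuous spectrum forces more than half of the states inside, and the
parameters no longer suffice.

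We do not decide the case $L=2$, and we do not characterize $\rho$ on the
whole line. Our existence proofs are not constructive, and the potentials
in a) and b) are not unique.

Earlier existence results for (\ref{eq:H}) concern particular kinds of
spectrum. For finite matrices, finding the diagonal from the eigenvalues
is the additive inverse eigenvalue problem, where topological methods
have long been used \cite{Had,Fri}. Craig \cite{Craig} and P\"oschel
\cite{Pos} constructed infinite matrices with prescribed eigenvalues under
non-resonance conditions. Embedded eigenvalues were constructed in
\cite{NY}, and spectral measures of given Hausdorff dimension in
\cite{Zla}. We know of no earlier result that prescribes a general
measure, or two general spectra, on an interval. For Jacobi operators,
the theory of \cite{SW} has been extended to other data in
\cite{dRKS,Hat}, and for abstract rank one perturbations the two spectra
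problem without discreteness is studied in \cite{Pol}.

Some of our tools are borrowed. Decoupling by high barriers is the idea of
Simon and Spencer \cite{SS}, and eliminating every second site is the
familiar decimation. The proof of c) uses an inequality of Deift and Simon
\cite{DS}, and a count in the manner of Kolmogorov and Tikhomirov
\cite{KT}.

Section \ref{sec:prelim} collects the known facts that we use and three
lemmas on finite matrices. Sections \ref{sec:measure}, \ref{sec:two} and
\ref{sec:sharp} prove a), b) and c), respectively. The Appendix contains
the estimate on the distribution of eigenvalues needed for c).

\section{Preliminaries}
\label{sec:prelim}

For $q\in\R^n$ let $A(q)$ be the $n\times n$ matrix of the form
(\ref{eq:matrix}). Its eigenvalues $\lambda_1<\dots<\lambda_n$ are simple,
and the spectral measure of $e_1$ is $\sum_jw_j\delta_{\lambda_j}$ with all
the weights $w_j$ positive. For finite and infinite matrices alike, the
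Weyl function is
\[
m(\zeta):=\int_\R\frac{d\rho(t)}{t-\zeta}\,.
\]
If $m^{(1)}$ is the Weyl function of the matrix with its first row and
column deleted, then
\begin{equation}
\label{eq:riccati}
1/m(\zeta)=q_1-\zeta-m^{(1)}(\zeta)\,.
\end{equation}
In the finite case, the zeros of $m$ are the eigenvalues of the smaller
matrix, and they strictly interlace the $\lambda_j$.

Let $h_1<h_2$ and $\Delta:=h_2-h_1$, and denote by $m_h$ the Weyl function
of $H_h$. Then \cite{Simon}
\begin{equation}
\label{eq:xi}
\mathfrak m(\zeta):=1+\Delta m_{h_2}(\zeta)
=\frac1{1-\Delta m_{h_1}(\zeta)}
=\exp\int_\R\frac{\xi(t)\,dt}{t-\zeta}\,,
\end{equation}
where $0\le\xi\le1$, $\int\xi=\Delta$, and
$\pi\xi(t)=\arg\mathfrak m(t+\I0)$ almost everywhere. The function $\xi$
is the spectral shift function of the pair. It vanishes below the spectrum
of $H_{h_2}$ and above that of $H_{h_1}$. The same holds for Jacobi
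operators and for finite matrices. In the finite case $\xi$ is the
indicator function of $\bigcup_j(\lambda_j,\mu_j)$, where $\lambda_j$ and
$\mu_j$ are the eigenvalues for $h_2$ and $h_1$. In general, $\xi$ is the
substitute for two interlacing sequences.

We use three further known facts.
\begin{enumerate}[\ (F1)]
\item The spectral measure gives a bijection from the $N\times N$ Jacobi
matrices $J$ with negative off-diagonal entries onto the probability
measures with $N$ atoms. The eigenvalues of $J$ and of
$J+\Delta\langle\cdot,e_1\rangle e_1$ give a bijection from the pairs
$(J,\Delta)$, $\Delta>0$, onto the sequences $t_1<t_1'<\dots<t_N<t_N'$
\cite{Hoch,GS}.
\item If $q$ is unbounded, $H(q)$ has no absolutely continuous spectrum
\cite{SS}.
\item Let $\mathcal U\subset\R^d$ be open, let
$\Phi:\mathcal U\times[0,1]\to\R^d$ be continuous, and let $\Phi^{-1}(y)$
be compact.If $\Phi(\cdot,0)$ is injective and takes the value $y$, then
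$\Phi(\cdot,1)$ takes the value $y$. Indeed, the Brouwer degree at $y$ is
$\pm1$ for $\Phi(\cdot,0)$ and is invariant under the homotopy
\cite[Chap.~1]{Dei}.
\end{enumerate}

\begin{lemma}
\label{lem:gap}
For $q\in\R^n$, $n\ge2$, one has
$\lambda_{\lceil n/2\rceil+1}\ge\lambda_1+2$.
\end{lemma}
\begin{proof}
Since we may add a constant to $q$, it is enough to prove that $A(q)>0$
implies $\lambda_{\lceil n/2\rceil+1}\ge2$. The pivots $x_1=q_1$,
$x_j=q_j-1/x_{j-1}$ are positive, and
\[
\langle A(q)u,u\rangle=\sum_{j<n}
\abs{x_j^{1/2}u_j+x_j^{-1/2}u_{j+1}}^2+x_n\abs{u_n}^2\,.
\]
Keep only the terms with odd $j<n$. They are $\lfloor n/2\rfloor$ forms of
rank one in disjoint pairs of variables, with nonzero eigenvalues
$x_j+1/x_j\ge2$. By the min-max principle, $A(q)$ has at least
$\lfloor n/2\rfloor$ eigenvalues in $[2,\infty)$.
\end{proof}

\begin{lemma}
\label{lem:mass}
Let $q\in\R^{2N-1}$, $N\ge2$, and suppose that $\lambda_1>0$ and
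$\lambda_N<L<2$. Then
\[
\lambda_{N+1}>2\,,\qquad q_1<\frac2{2-L}\,,\qquad
w_1+\dots+w_N>\frac{(2-L)^2}{10}\,.
\]
\end{lemma}
\begin{proof}
The first inequality follows from Lemma \ref{lem:gap}. The matrix with the
first row and column deleted is positive definite of size $2N-2$, so the
same lemma shows that it has at most $N-1$ eigenvalues in $(-\infty,2]$. By
interlacing, it has $N-1$ eigenvalues below $\lambda_N$. Hence $m$ has
neither zeros nor poles in $(\lambda_N,2]$, and is negative there.
Moreover, $m^{(1)}(L)\le1/(2-L)$. Now (\ref{eq:riccati}) at $\zeta=L$
gives $q_1<L+1/(2-L)\le2/(2-L)$.

Put $c:=w_1+\dots+w_N$. Using $m(2)<0$, the Cauchy--Schwarz inequality and
$\sum_jw_j\lambda_j=q_1$, we obtain
\[
\frac c{2-L}>\sum_{j>N}\frac{w_j}{\lambda_j-2}
\ge\frac{(1-c)^2}{\sum_{j>N}w_j(\lambda_j-2)}
\ge\frac{(1-c)^2}{q_1}\,.
\]
With $a:=(2-L)^2/2<2$ this yields $c>a(1-2c)$, so $c>a/(1+2a)>a/5$.
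\end{proof}

\begin{lemma}
\label{lem:limit}
Let $q^k\in\R^{n_k}$, where $n_k\to\infty$, $A(q^k)>0$ and
$\sup_kq^k_1<\infty$. Along a subsequence, the Weyl functions of $A(q^k)$
converge off the real axis, and the spectral measures converge weakly.
The limits are the Weyl function and the spectral measure either of a
finite matrix or of an operator $H(q)\ge0$.
\end{lemma}
\begin{proof}
Pass to a subsequence such that $q^k_n\to q_n\in[0,\infty]$ for every $n$.
If all the $q_n$ are finite, then $A(q^k)$, extended by zero, converges to
$H(q)$ on a core, and hence in the strong resolvent sense. Otherwise, let
$n\ge2$ be the first site with $q_n=\infty$. Every Weyl function is bounded
by $1/\abs{\im\zeta}$. So, by (\ref{eq:riccati}), the Weyl function of the
part of $A(q^k)$ that starts at the site $n$ tends to zero. Applying
(\ref{eq:riccati}) another $n-1$ times, we see that the Weyl function of
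$A(q^k)$ tends to that of $A(q_1,\dots,q_{n-1})$. In both cases the limit
belongs to a probability measure, so the measures converge weakly.
\end{proof}

\section{Prescribing the spectral measure}
\label{sec:measure}

\subsection{Finite matrices}
\label{sec:finite}

Fix $N$ and let $\mathcal U:=\{q\in\R^{2N-1}:A(q)>0\}$. We deform the
equation $A(q)u=\lambda u$ by giving the even sites a mass $s\in[0,1]$.
Set
\[
D_s:=\diag(1,s,1,s,\dots,s,1)\,,\qquad
T(q,s):=D_s^{1/2}A(q)^{-1}D_s^{1/2}\,,\qquad q\in\mathcal U\,.
\]
For $s>0$, $T(q,s)$ is the inverse of the Jacobi matrix
$D_s^{-1/2}A(q)D_s^{-1/2}$. For $s=0$, it vanishes on the even sites. On
the odd sites it is the inverse of the Schur complement $J(q)$, which is
the $N\times N$ Jacobi matrix with entries
\begin{equation}
\label{eq:decimation}
J(q)_{jj}=q_{2j-1}-\frac1{q_{2j-2}}-\frac1{q_{2j}}\,,\qquad
J(q)_{j,j+1}=-\frac1{q_{2j}}\,.
\end{equation}
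Here the terms with $q_0$ and $q_{2N}$ are omitted. Note that $A(q)>0$ if
and only if all the $q_{2j}$ are positive and $J(q)>0$. Thus
$q\mapsto J(q)$ is a bijection from $\mathcal U$ onto the positive definite
Jacobi matrices with negative off-diagonal entries.

For every $s$, therefore, $T(q,s)$ has at least $N$ nonzero eigenvalues.
They are simple, and their eigenvectors are not orthogonal to $e_1$. Write
the $N$ largest as $1/\lambda_1(q,s)>\dots>1/\lambda_N(q,s)$, and let
$w_j(q,s)>0$ be their weights in the spectral measure of $e_1$. These
functions are continuous on $\mathcal U\times[0,1]$. They are the low
spectral data of $A(q)$ when $s=1$, and the complete spectral data of
$J(q)$ when $s=0$.

The matrix $T(q,s)$ has the same eigenvalues as
$A(q)^{-1/2}D_sA(q)^{-1/2}\le A(q)^{-1}$. Hence
$\lambda_j(q,s)\ge\lambda_j(q,1)$, and Lemma \ref{lem:gap} shows that
\begin{equation}
\label{eq:atmost}
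T(q,s)\ \text{has at most $N$ eigenvalues in}\ [1/2,\infty)\,.
\end{equation}
The next lemma describes the only way in which potentials with $N$
eigenvalues in the window can escape to the boundary of $\mathcal U$ or to
infinity.

\begin{lemma}
\label{lem:degenerate}
Let $0<\delta<L<2$, and let $(q^k,s_k)\in\mathcal U\times[0,1]$ satisfy
\[
\delta\le\lambda_1(q^k,s_k)\,,\qquad\lambda_N(q^k,s_k)\le L\,.
\]
Suppose that $s_k\to s$ and that $q^k$ converges in $[0,\infty]^{2N-1}$.
Let $Z$ be the set of sites where the limit is infinite. Then $Z$ consists
of even sites, and it cuts $\{1,\dots,2N-1\}$ into $\abs Z+1$ blocks of odd
length. The restriction $q^{[b]}$ of the limit to each block satisfies
$A(q^{[b]})>0$, and
\begin{equation}
\label{eq:split}
T(q^k,s_k)\longrightarrow\bigoplus_bT(q^{[b]},s)\,,
\end{equation}
where the right side is extended by zero on $Z$. This limit has exactly
$N$ eigenvalues in $[1/2,\infty)$, and each summand has at least one of
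them.
\end{lemma}
\begin{proof}
Let the complement of $Z$ consist of $r\le\abs Z+1$ nonempty blocks, of
lengths $n_b$, and put $A_\infty:=\bigoplus_bA(q^{[b]})\ge0$. By the Schur
complement formula,
\begin{equation}
\label{eq:schur}
(A(q^k)+a)^{-1}\longrightarrow(A_\infty+a)^{-1}\oplus0
\end{equation}
whenever $a\ge0$ and $A_\infty+a>0$. Each $A(q^k)$ has at least $N$
eigenvalues in $[0,L]$, and so does $A_\infty$. Applying Lemma
\ref{lem:gap} to the blocks, we get
\[
N\le\sum_b\lceil n_b/2\rceil\le\frac{(2N-1-\abs Z)+r}2\le N\,.
\]
So $r=\abs Z+1$ and every $n_b$ is odd. In particular, the first block
starts at the site $1$, every block starts at an odd site, and the sites
of $Z$ are even.

The bound $\lambda_1(q^k,s_k)\ge\delta$ means that
$A(q^k)\ge\delta D_{s_k}$. This inequality passes to the limit on each
block. Hence a null vector of $A(q^{[b]})$ vanishes at the first site of
the block, and by the three-term recurrence it is zero. Thus
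$A_\infty>0$, and (\ref{eq:schur}) with $a=0$ gives (\ref{eq:split}).

The limit has at least $N$ eigenvalues in $[1/L,\infty)$. By
(\ref{eq:atmost}), the summand with index $b$ has at most $(n_b+1)/2$
eigenvalues in $[1/2,\infty)$. Since these numbers add up to $N$, all the
bounds are attained.
\end{proof}

\begin{lemma}
\label{lem:finite-measure}
Let $0<L<2$ and $c_0:=(2-L)^2/10$. Let $\sigma$ and $\omega$ be positive
measures with disjoint finite supports in $(0,L)$, having $N\ge2$ atoms in
all. Assume that $\sigma(\R)<c_0$ and $\omega(\R)=1$. Then there is
$q\in\R^{2N-1}$ such that the spectral measure of $A(q)$, restricted to
$(-\infty,2]$, equals $\sigma+\tau\omega$, where
$c_0-\sigma(\R)<\tau\le1$.
\end{lemma}
\begin{proof}
Let $t_1<\dots<t_N$ be the atoms. Denote by $S$ and $S'$ the sets of
indices of the atoms of $\sigma$ and $\omega$, and by $\sigma_j$,
$\omega_j$ their masses. With $w_j=w_j(q,s)$ and $c=w_1+\dots+w_N$,
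consider the equations
\begin{equation}
\label{eq:system}
\begin{aligned}
\lambda_j(q,s)&=t_j\,,&&1\le j\le N\,,\\
w_j\max\{1,c_0/c\}&=\sigma_j\,,&&j\in S\,,\\
w_j\Big/\sum_{i\in S'}w_i&=\omega_j\,,&&j\in S'\,.
\end{aligned}
\end{equation}
One equation of the last group is redundant. Dropping it, we have a system
$\Phi(q,s)=y$ with $\Phi:\mathcal U\times[0,1]\to\R^{2N-1}$ continuous.

For $s=0$ one has $c=1$, so $\Phi(q,0)$ determines the spectral measure of
$J(q)$. By (F1) and (\ref{eq:decimation}), $\Phi(\cdot,0)$ is injective.
It takes the value $y$ at the potential for which $J(q)$ has the spectral
measure $\sigma+(1-\sigma(\R))\omega$.

We show that the set of solutions is compact. For any solution,
\[
\sigma_j\le\frac{w_j}c\le\frac{\sigma_j}{c_0}\quad(j\in S)\,,\qquad
\frac{w_j}c\ge\Bigl(1-\frac{\sigma(\R)}{c_0}\Bigr)\omega_j\quad(j\in S')\,.
\]
So all the ratios $w_i/w_j$ are bounded below by a positive constant. Take
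a sequence of solutions and pass to a subsequence as in Lemma
\ref{lem:degenerate}. The eigenvalues of the limit (\ref{eq:split}) in
$[1/2,\infty)$ are the numbers $1/t_j$. They are simple, so their weights
are the limits of the $w_j$. Suppose that $Z\ne\emptyset$. Then some
$1/t_j$ belongs to the first block and has positive weight, while some
$1/t_i$ belongs to the second block and has weight zero. This contradicts
the bound on the ratios. Hence $Z=\emptyset$, and the subsequence converges
in $\mathcal U\times[0,1]$ to a solution.

By (F3) there is a solution with $s=1$. For it, Lemma \ref{lem:mass} gives
$\lambda_{N+1}>2$ and $c>c_0$. Thus $w_j=\sigma_j$ for $j\in S$, and the
assertion holds with $\tau=c-\sigma(\R)$.
\end{proof}

\subsection{Semi-infinite matrices}

\begin{theorem}
\label{thm:measure}
Let $0<L<2$, and let $\sigma$ be a positive Borel measure on $[0,L]$ with
\[
\sigma([0,L])<\frac{(2-L)^2}{10}\,.
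\]
Then there is a bounded potential $q$ such that the spectral measure of
$H(q)$ coincides with $\sigma$ on $(-\infty,L]$. Moreover, $q$ can be
chosen so that $H(q)$ has no spectrum in some interval $(L,L_1)$.
\end{theorem}
\begin{proof}
Choose $L<L_1<L_2<2$ such that $\sigma(\R)<c_0:=(2-L_2)^2/10$, and let
$\omega$ be the normalized Lebesgue measure on $[L_1,L_2]$. Take measures
$\sigma_k$ and $\omega_k$ with finite supports in $(0,L_1)$ and
$(L_1,L_2)$ that converge weakly to $\sigma$ and $\omega$, and have the
same masses as their limits. Lemma \ref{lem:finite-measure}, with $L_2$ in
place of $L$, provides matrices $A(q^k)>0$ whose spectral measures equal
$\sigma_k+\tau_k\omega_k$ on $(-\infty,2]$. Their sizes tend to infinity,
and $q_1^k$ is bounded by Lemma \ref{lem:mass}. We may assume that
$\tau_k\to\tau\ge c_0-\sigma(\R)>0$.

By Lemma \ref{lem:limit}, a subsequence of the spectral measures converges
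weakly to a measure $\rho$, and
\[
\rho=\sigma+\tau\omega\qquad\text{on }(-\infty,2)\,.
\]
Since $\rho$ has an absolutely continuous part, it is not the spectral
measure of a finite matrix. So it is the spectral measure of some $H(q)$,
and $q$ is bounded by (F2).
\end{proof}

\begin{remark}
Every measure has a multiple to which the theorem applies. So every
self-adjoint operator with simple spectrum of diameter less than $2$ is
unitarily equivalent to the part of some bounded $H(q)$ that lies below a
spectral gap. For instance, the low energy spectral measure can be a
multiple of the Cantor measure, or of the Lebesgue measure on any
measurable subset of the window. It can also be a pure point measure on
any countable subset, with no arithmetic condition.

Some bound on the mass is necessary. Indeed, $\rho$ has variance one, so
it cannot be carried by an interval of length less than $2$. Different
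choices of $L_1$ in the proof give different potentials.
\end{remark}

\section{Prescribing two spectra}
\label{sec:two}

\subsection{Finite matrices}

\begin{lemma}
\label{lem:finite-two}
Let $0<t_1<t_1'<\dots<t_N<t_N'<2$. There are $q\in\R^{2N-1}$ and
$\Delta>0$ such that the eigenvalues of $A(q)$ in $(-\infty,2]$ are
$t_1,\dots,t_N$, and those of $A(q+\Delta e_1)$ are $t_1',\dots,t_N'$.
\end{lemma}
\begin{proof}
For $(q,\Delta)\in\mathcal U\times(0,\infty)$ and $s\in[0,1]$ consider the
$2N$ equations
\[
\lambda_j(q,s)=t_j\,,\qquad\lambda_j(q+\Delta e_1,s)=t_j'\,,\qquad
1\le j\le N\,.
\]
By (\ref{eq:decimation}),
$J(q+\Delta e_1)=J(q)+\Delta\langle\cdot,e_1\rangle e_1$. So, by (F1), for
$s=0$ the left sides define an injective map that takes the required
value.

Let $(q^k,\Delta_k,s_k)$ be a sequence of solutions. Pass to a subsequence
such that Lemma \ref{lem:degenerate} applies both to $q^k$ and to
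$q^k+\Delta_ke_1$. The site $1$ is odd, so $\Delta_k$ is bounded, and we
may assume that it converges. The two sequences have the same set $Z$. If
$Z\ne\emptyset$, the two limits (\ref{eq:split}) have the same second
summand. It has an eigenvalue in $[1/2,\infty)$, and therefore $t_i=t_j'$
for some $i,j$. This is impossible, so $Z=\emptyset$. The limit of
$\Delta_k$ is not zero, since $t_1\ne t_1'$. Hence the set of solutions is
compact, and (F3) gives a solution with $s=1$. By (\ref{eq:atmost}), the
remaining eigenvalues of both matrices exceed $2$.
\end{proof}

\subsection{Semi-infinite matrices}

\begin{theorem}
\label{thm:shift}
Let $0<L<2$ and $h_1\in\R$, and let $\xi_0:[0,L]\to[0,1]$ be measurable.
Then there are a bounded potential $q$ and a number $h_2>h_1$ such that
$H_{h_2}\ge0$ and the spectral shift function of the pair
$H_{h_1},H_{h_2}$ equals $\xi_0$ almost everywhere on $[0,L]$.
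\end{theorem}
\begin{proof}
Choose $L_1\in(L,2)$. Extend $\xi_0$ by $1/2$ on $(L,L_1)$ and by zero
elsewhere. Divide $(0,L_1)$ into $k$ equal cells. In the interior of each
cell take a closed interval whose positive length differs by at most
$k^{-2}$ from the integral of $\xi_0$ over the cell. The indicator function
$\xi_k$ of the union of these intervals tends to $\xi_0$ in the weak-$*$
topology of $L_\infty(\R)$.

Apply Lemma \ref{lem:finite-two} to the endpoints of the intervals. We
obtain $q^k$ and $\Delta_k$ such that the spectral shift function of the
pair $A(q^k+\Delta_ke_1)$, $A(q^k)$ equals $\xi_k$ on $(-\infty,2)$. By
(\ref{eq:xi}) and Lemma \ref{lem:mass},
\[
\int\xi_k\le\Delta_k<q_1^k+\Delta_k<\frac2{2-L_1}\,.
\]
Along a subsequence, then, $\Delta_k\to\Delta\in(0,\infty)$, and the Weyl
functions $m_k$ of $A(q^k)$ converge to a function $m$ as in Lemma
\ref{lem:limit}. The functions $\log(1+\Delta_km_k)$ converge in the upper
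half-plane, so the measures that represent them converge vaguely. Hence
\[
\arg\bigl(1+\Delta m(t+\I0)\bigr)=\pi\xi_0(t)
\qquad\text{for almost every }t<2\,.
\]
In particular, $\im m(t+\I0)>0$ almost everywhere on $(L,L_1)$. So $m$ is
not rational. It is the Weyl function of an operator $H(\tilde q)\ge0$
with some absolutely continuous spectrum, and $\tilde q$ is bounded by
(F2). Put $h_2:=h_1+\Delta$ and $q:=\tilde q+h_2e_1$. Then
$H_{h_2}=H(\tilde q)$, and the theorem follows.
\end{proof}

\begin{corollary}
\label{cor:two}
Let $J$ be a Jacobi operator and $h_1<h_2$. Suppose that the spectra of
$J_{h_1}$ and $J_{h_2}$ lie in $[0,L]$, where $L<2$. Then there are a
bounded potential $q$ and $h_2'>h_1$ with the following property. On
$(-\infty,L]$, the spectral measures of $H_{h_1}$ and $H_{h_2'}$ equal
those of $J_{h_1}$ and $J_{h_2}$, respectively, multiplied by positive
analytic functions. In particular, the parts of $H_{h_1}$ and $H_{h_2'}$
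in $(-\infty,L]$ are unitarily equivalent to $J_{h_1}$ and $J_{h_2}$.
\end{corollary}
\begin{proof}
Choose $L'\in(L,2)$, and apply Theorem \ref{thm:shift} on $[0,L']$ to the
spectral shift function of $J_{h_1},J_{h_2}$. This function vanishes
outside $[0,L]$. By (\ref{eq:xi}), the functions $\mathfrak m$ of the two
pairs are related by
\[
\mathfrak m_H=g\,\mathfrak m_J\,,\qquad
g(\zeta):=\exp\int_{L'}^\infty\frac{\xi(t)\,dt}{t-\zeta}\,,
\]
where $\xi$ is the spectral shift function of $H_{h_1},H_{h_2'}$. The
factor $g$ is analytic and positive on $(-\infty,L')$. Now apply the
Stieltjes inversion formula to $\mathfrak m_H$ and to $1/\mathfrak m_H$,
and use (\ref{eq:xi}).
\end{proof}

\begin{remark}
Let $0\le\lambda_1<\mu_1<\lambda_2<\mu_2<\dots$ converge to $L<2$, and let
$\xi_0$ be the indicator function of $\bigcup_j(\lambda_j,\mu_j)$. For the
potential of Theorem \ref{thm:shift}, $\mathfrak m$ is the product
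$\prod_j(\mu_j-\zeta)/(\lambda_j-\zeta)$ times a function that is analytic
and positive on $(-\infty,L)$. So the spectra of $H_{h_2}$ and $H_{h_1}$
below $L$ are exactly $\{\lambda_j\}$ and $\{\mu_j\}$. Interlacing is the
only condition. Nothing is needed in place of the conditions on moments
and on the density of polynomials that arise for the complete spectra in
\cite{SW}.
\end{remark}

\section{Windows of length greater than two}
\label{sec:sharp}

Fix $L>2$, and let $\mathcal F:=\{f\in C[0,L]:0<f<1\}$, an open subset of
the Banach space of real continuous functions. We call $f\in\mathcal F$
\emph{attainable} if there are a potential $q$ with $H(q)\ge0$ and a
number $c>0$ such that one of the following holds:
\begin{enumerate}[\ (i)]
\item the spectral measure of $H(q)$ equals $cf(t)\,dt$ on $[0,L)$;
\item the spectral shift function of the pair $H(q+ce_1)$, $H(q)$ equals
$f$ almost everywhere on $(0,L)$.
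\end{enumerate}

\begin{theorem}
\label{thm:sharp}
For $L>2$, the attainable functions form a set of the first category in
$\mathcal F$. In particular, Theorem \ref{thm:measure} fails on $[0,L]$ for
any positive bound on the mass, and Theorem \ref{thm:shift} fails as well.
\end{theorem}

\subsection{The distribution of eigenvalues}

For $K\in\N$, let $\mathcal Q_K$ be the set of potentials such that
\[
\sup_n\abs{q_n}\le K\,,\qquad H(q)\ge0\,,\qquad
\int_0^L\log\rho'(t)\,dt\ge-K\,,
\]
where $\rho'$ is the density of the absolutely continuous part of $\rho$.
If $q$ attains some $f$, then $\log\rho'$ is integrable on $(0,L)$. In case
(i) this is clear. In case (ii),
$\pi c\rho'(t)=\abs{\mathfrak m(t+\I0)}\sin\pi f(t)$, and
$\log\abs{\mathfrak m(t+\I0)}$ is a multiple of the Hilbert transform of
$\xi\in L_2(\R)$. By (F2), $q$ is bounded, so $q\in\mathcal Q_K$ for large
$K$.

Write $A_M:=A(q_1,\dots,q_M)$ and $P_M(\zeta):=\det(\zeta-A_M)$. Then
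$P_M$ is the $M$-th orthonormal polynomial of $\rho$, because the
off-diagonal entries equal one. Up to a sign, $1/P_M(\zeta)$ is the
$(1,M)$ entry of $(A_M-\zeta)^{-1}$, so
\begin{equation}
\label{eq:Plower}
\abs{P_M(\zeta)}\ge\abs{\im\zeta}\,.
\end{equation}
Let $\nu_{q,M}$ be the probability measure with mass $1/M$ at each zero of
$P_M$. For a probability measure $\nu$ on $[0,K+2]$ put
\[
\gamma_\nu(\zeta):=\int\log\abs{\zeta-t}\,d\nu(t)\,,
\qquad\text{so that}\qquad\abs{P_M}=\exp(M\gamma_{\nu_{q,M}})\,.
\]
Denote by $\mathcal N_K$ the set of weak limits of sequences
$\nu_{q^k,M_k}$ with $q^k\in\mathcal Q_K$ and $M_k\to\infty$. This set is
compact, and every neighborhood of it contains all the $\nu_{q,M}$ with
$q\in\mathcal Q_K$ and $M$ large enough. The following lemma is proved in
the Appendix. It is the only place where $L>2$ is used.

\begin{lemma}
\label{lem:dos}
Every $\nu\in\mathcal N_K$ has a continuous positive density $\kappa$ on
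$(0,L)$, and
\[
\int_0^L\kappa(t)\,dt>\frac12\,,\qquad
\lim_{\eta\downarrow0}\frac{\gamma_\nu(t+\I\eta)}\eta=\pi\kappa(t)
\]
locally uniformly for $t\in(0,L)$.
\end{lemma}

\subsection{Counting the parameters}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $K$ and one of the cases (i), (ii). Let $\mathcal F_K$ be the set of
functions attained in that way with $q\in\mathcal Q_K$ and
$c\in[1/K,K]$. It suffices to show that $\mathcal F_K$ is nowhere dense. We
shall find more than $(1+\epsilon)M$ independent linear functionals of $f$
that are almost determined by the $M+1$ numbers $q_1,\dots,q_M,c$.

\emph{Step 1. Test functions.} For an interval $I$ let $I^r$ denote its
closed $r$-neighborhood. Let $\nu\in\mathcal N_K$. By Lemma \ref{lem:dos}
we can choose finitely many intervals $I_i=[a_i,a_i+l_i]$ and numbers
$\epsilon,r\in(0,1)$ such that the $I_i^{2r}$ are disjoint subsets of
$(0,L)$ and
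\begin{equation}
\label{eq:riemann}
2(1-\epsilon)\sum_i\kappa_il_i>1+\epsilon\,,\qquad
\kappa_i:=\min_{I_i^{2r}}\kappa\,.
\end{equation}
Next we choose $\eta_0\in(0,1)$ so small that, for all $i$,
\begin{gather}
\label{eq:eta}
\eta_0<\pi\epsilon\kappa_i\,,\qquad
\eta_0^2+2\pi\kappa_i\eta_0<r^2/2\,,\\
\label{eq:growth}
\gamma_\nu(t+\I\eta_0)>\pi(1-\epsilon/2)\kappa_i\eta_0
\qquad\text{for }t\in I_i^{2r}\,.
\end{gather}
Call the collection $(I_i,\kappa_i,\epsilon,r,\eta_0)$ a \emph{scheme}.
With the scheme fixed, (\ref{eq:growth}) persists in a weak neighborhood of
$\nu$. By compactness there are finitely many schemes such that, for $M$
large and every $q\in\mathcal Q_K$, the measure $\nu_{q,M}$ satisfies
(\ref{eq:growth}) for at least one of them. Below, $C$ and $\beta$ denote
positive constants that depend only on $K$, $L$ and these schemes.

For each scheme define the entire functions
\begin{gather*}
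\varphi_i(\zeta):=\sqrt{M/\pi}\int_{I_i^r}e^{-M(\zeta-x)^2}dx\,,\\
F_{ij}(\zeta):=\varphi_i(\zeta)\sin\frac{\pi j(\zeta-a_i)}{l_i}\,,\qquad
1\le j\le2(1-\epsilon)M\kappa_il_i\,.
\end{gather*}
Let $D$ be the number of pairs $(i,j)$. By (\ref{eq:riemann}),
$(1+\epsilon)M\le D\le2M$ for large $M$. On the real axis,
$\varphi_i=1+O(e^{-Mr^2})$ on $I_i$. For $\eta\ge0$,
\begin{equation}
\label{eq:Fbound}
\abs{F_{ij}(t+\I\eta)}\le\exp M\bigl(\eta^2+2\pi(1-\epsilon)\kappa_i\eta
-\dist(t,I_i^r)^2\bigr)\,.
\end{equation}
Define a linear map $\Lambda:C[0,L]\to\R^D$ by
$\Lambda(f)_{ij}:=\int_0^LF_{ij}f\,dt$.

\emph{Step 2. Truncation.} Let $f\in\mathcal F_K$ be attained by $(q,c)$,
and take a scheme for which $\nu_{q,M}$ satisfies (\ref{eq:growth}). Put
$G:=m/c$ in case (i), and $G:=\log(1+cm)$ in case (ii). In both cases
$G(\zeta)=\int d\alpha(t)/(t-\zeta)$, where $\alpha$ is a positive,
compactly supported measure on $[0,\infty)$ of mass at most $K$, equal to
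$f\,dt$ on $[0,L)$. Define $G_M$ and $\alpha_M$ in the same way from the
Weyl function $m_M$ of $A_M$. By Cauchy's formula,
\begin{equation}
\label{eq:cauchy}
\int F_{ij}\,d\alpha=\frac1\pi\im\int_\R
F_{ij}(t+\I\eta)\,G(t+\I\eta)\,dt\,,\qquad\eta>0\,,
\end{equation}
and likewise for $\alpha_M$.

Let $\zeta=t+\I\eta$ with $0<\eta\le1$. The Schur complement formula gives
\[
m(\zeta)-m_M(\zeta)=P_M(\zeta)^{-2}
\bigl\langle(H-\zeta)^{-1}e_{M+1},e_{M+1}\bigr\rangle\,.
\]
Moreover, $\im m$ and $\im m_M$ are at least $\eta/(C(1+t^2))$, which
controls the logarithm in case (ii). Therefore
\begin{equation}
\label{eq:GGM}
\abs{G(\zeta)-G_M(\zeta)}\le C(1+t^2)\,\eta^{-2}\abs{P_M(\zeta)}^{-2}\,.
\end{equation}
Take $\eta=\eta_0$ in (\ref{eq:cauchy}). For $t\in I_i^{2r}$,
(\ref{eq:growth}) and (\ref{eq:Fbound}) give
\[
\abs{F_{ij}}\abs{P_M}^{-2}\le
\exp M(\eta_0^2-\pi\epsilon\kappa_i\eta_0)\le e^{-\beta M}\,.
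\]
For $t\notin I_i^{2r}$ we have $\dist(t,I_i^r)\ge r$. There
(\ref{eq:Plower}), (\ref{eq:eta}) and (\ref{eq:Fbound}) bound the same
quantity by $\eta_0^{-2}\exp(-M\dist(t,I_i^r)^2/2)$. Since also
$\abs{F_{ij}}\le e^{-Mr^2}$ on $\R\setminus(0,L)$, we conclude that
\begin{equation}
\label{eq:close}
\Bigl|\Lambda(f)_{ij}-\int F_{ij}\,d\alpha_M\Bigr|\le Ce^{-\beta M}\,.
\end{equation}

\emph{Step 3. Covering.} The function $G_M$ is defined for every point
$(q_1,\dots,q_M,c)$ of the box $[-K,K]^M\times[1/K,K]$. By the resolvent
identity and the lower bound on $\im m_M$, the value $G_M(t+\I\eta)$ is a
Lipschitz function of this point in the maximum norm, with constant
$C(1+t^2)\eta^{-3}$. Using (\ref{eq:cauchy}) and (\ref{eq:Fbound}) with
$\eta=1/M$, we see that $\int F_{ij}\,d\alpha_M$ is Lipschitz with constant
$CM^3$.

Fix $B$ so large that $(B-2)(1+\epsilon)>B+4$ for each scheme. Cut the box
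into at most $(CM^{B+3})^{M+1}$ pieces, on each of which all the integrals
$\int F_{ij}\,d\alpha_M$ vary by less than $M^{-B}/4$. By
(\ref{eq:close}), for large $M$ each scheme has a set $E\subset\R^D$ with
the following properties. It is a union of at most $(CM^{B+3})^{M+1}$
closed cubes of side $M^{-B}$, and every $f\in\mathcal F_K$ satisfies
$\Lambda(f)\in E$ for at least one scheme. As $E$ is closed, the latter
remains true on the closure of $\mathcal F_K$.

\emph{Step 4. A random perturbation.} Let $f_0\in\mathcal F$. For each
scheme let $g_{ij}(t)$ equal $\sin(\pi j(t-a_i)/l_i)$ on $I_i$ and zero
elsewhere. These functions are continuous, and
\[
\Lambda(g_{i'j'})_{ij}=\tfrac12l_i\,\delta_{ii'}\delta_{jj'}
+O(e^{-Mr^2})\,.
\]
For large $M$, this $D\times D$ matrix has determinant at least $C^{-D}$.
Put
\[
f:=f_0+\sum_{\text{schemes}}\ \sum_{i,j}X_{ij}\,g_{ij}\,,
\]
where all the coefficients are independent and uniformly distributed on
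$[-M^{-2},M^{-2}]$. Then $\|f-f_0\|_\infty\le C/M$. Fix a scheme and
condition on the coefficients of the others. The probability that
$\Lambda(f)$ lies in a given cube of side $M^{-B}$ is at most
$(CM^{2-B})^D$. Hence, for large $M$,
\[
\mathbb P\bigl(\Lambda(f)\in E\bigr)\le
(CM^{B+3})^{M+1}(CM^{2-B})^{(1+\epsilon)M}\,,
\]
which tends to zero by the choice of $B$. There are finitely many schemes.
So, for every large $M$, some $f$ within distance $C/M$ of $f_0$ lies
outside the closure of $\mathcal F_K$. Thus $\mathcal F_K$ is nowhere
dense. By Baire's theorem, there are functions in $\mathcal F$ that are not
attainable.
\end{proof}

\begin{remark}
In Theorems \ref{thm:measure}, \ref{thm:shift} and \ref{thm:sharp} there is
no spectrum below the window. If such spectrum is allowed, the proof of
Theorem \ref{thm:sharp} still works for $L>2\sqrt2$, as noted at the end of
the Appendix. For windows in the interior of the spectrum, the critical
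length therefore lies between $2$ and $2\sqrt2$. We do not know its value.
\end{remark}

\section*{Appendix: Proof of Lemma \ref{lem:dos}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $\nu=\lim\nu_{q^k,M_k}$, and write $\gamma:=\gamma_\nu$. For brevity
we drop the index $k$; all limits are taken along the sequence.

By (\ref{eq:Plower}), $\gamma\ge0$ off the real axis. By monotone
convergence the same holds on the axis. In particular, $\nu$ has no atoms.
Since $\int P_M^2\,d\rho=1$, Jensen's inequality gives
\[
\int_0^L\log(P_M^2\rho')\,dt\le L\log(1/L)\le0\,,
\]
and so $\int_0^L\log\abs{P_M}\,dt\le K/2$. The function
$x\mapsto\int_0^L\log\abs{t-x}\,dt$ is continuous. Dividing by $M$ and
passing to the limit, we obtain $\int_0^L\gamma\,dt\le0$. Hence $\gamma=0$
almost everywhere on $(0,L)$.

In the upper half-plane $\gamma$ is the Poisson integral of its boundary
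values, because this is true of each function $\log\abs{\zeta-t}$. Thus
\[
\gamma(t+\I\eta)=\frac\eta\pi\int_{\R\setminus(0,L)}
\frac{\gamma(x)\,dx}{(x-t)^2+\eta^2}\,.
\]
It follows that $\gamma(t+\I\eta)/\eta$ and
$\partial_\eta\gamma(t+\I\eta)$ converge as $\eta\downarrow0$, locally
uniformly on $(0,L)$, to one continuous function $\pi\kappa$. But
$\pi^{-1}\partial_\eta\gamma$ is the Poisson integral of $\nu$. So $\kappa$
is the density of $\nu$ on $(0,L)$.

It remains to bound $\kappa$ from below. We use the inequality of Deift
and Simon \cite{DS}, and include a proof because our potentials are not
ergodic. Fix $\zeta=t+\I\eta$ with $\eta>0$. The ratios
$r_n:=P_n(\zeta)/P_{n-1}(\zeta)$ satisfy $r_n=\zeta-q_n-1/r_{n-1}$, and
they stay in a compact subset of the upper half-plane. Write
$r_n=\abs{r_n}e^{\I\theta_n}$ with $0<\theta_n<\pi$. Taking imaginary
parts, we get
\[
\abs{r_n}\sin\theta_n=\eta+\frac{\sin\theta_{n-1}}{\abs{r_{n-1}}}\,.
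\]
Take the geometric mean over $2\le n\le M$, and recall that the geometric
mean is superadditive. The geometric mean of $\abs{r_n}$ tends to
$e^{\gamma(\zeta)}$. If $S$ is a limit point of the geometric mean of
$\sin\theta_n$, then
\[
Se^{\gamma(\zeta)}\ge\eta+Se^{-\gamma(\zeta)}\,.
\]
The arithmetic mean of $\theta_n$ tends to
$\theta(\zeta):=\int\arg(\zeta-x)\,d\nu(x)$, since $\sum_{n\le M}\theta_n$
is the branch of $\arg P_M$ that tends to $M\pi/2$ as $\eta\to\infty$. By
the concavity of the sine, $S\le\sin\theta(\zeta)$. Therefore
\[
2\sinh\gamma(\zeta)\,\sin\theta(\zeta)\ge\eta\,.
\]
Put $n(t):=\nu((-\infty,t])$. As $\eta\downarrow0$, $\theta(\zeta)$ tends
to $\pi(1-n(t))$. Dividing by $\eta$, we find that
\begin{equation}
\label{eq:DS}
2\pi\kappa(t)\sin\pi n(t)\ge1\,,\qquad0<t<L\,.
\end{equation}
So $\kappa>0$. Integration of (\ref{eq:DS}) gives
\begin{equation}
\label{eq:DSint}
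2\cos\pi n(0)-2\cos\pi n(L)\ge L\,.
\end{equation}
Since $\nu$ is supported in $[0,\infty)$ and has no atoms, $n(0)=0$. As
$L>2$, (\ref{eq:DSint}) yields $\cos\pi n(L)<0$, that is, $n(L)>1/2$. This
proves the lemma.

The hypothesis $H(q)\ge0$ served only to ensure that $n(0)=0$. In general,
the left side of (\ref{eq:DSint}) is at most
$4\sin\bigl(\pi(n(L)-n(0))/2\bigr)$. So $\int_0^L\kappa>1/2$ holds without
this hypothesis when $L>2\sqrt2$.

\end{document}
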